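\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\av}[2]{\langle#1\rangle_{#2}}

\title[Maximal operators over general norm balls]{Non-centered maximal operators over general norm balls for Laguerre-type and log-concave product measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Bui and Ly showed that the non-centered maximal operator over $\ell^q$ balls is bounded on $L^p(d\mu_\alpha)$, $1<p<\infty$, where
\[
 d\mu_\alpha(x)=\prod_{j=1}^d|x_j|^{\alpha_j}e^{-|x_j|}\,dx,\qquad \alpha_j>-1.
\]
We prove the same estimate with the supremum taken over the balls of all symmetric norms at once. We also show that it holds for each norm on $\R^d$ if and only if $d\le2$, or $d=3$ and $\alpha_i+\alpha_j>-1$ for $i\ne j$. In all other cases it fails, for every finite $p$, for some unconditional norm. Finally, for $\ell^q$ balls, and more generally for all Orlicz balls, the factors $e^{-|x_j|}$ may be replaced by arbitrary positive log-concave functions that are maximal at the origin.
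\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

For a doubling measure on $\R^d$, all norms give comparable Hardy--Littlewood maximal operators. Without doubling, the shape of the averaging sets can matter. By a \emph{convex body} we mean a nonempty bounded open convex set. Given a measure $\mu$ and a family $\mathcal F$ of convex bodies, put
\[
 M_{\mu,\mathcal F}f(x)=\sup_{x\in E\in\mathcal F}\frac1{\mu(E)}\int_E|f|\,d\mu .
\]
We write $M_{\mu,K}$ when $\mathcal F=\{m+rK:m\in\R^d,\ r>0\}$. If $\mu$ is the Gaussian measure, $K$ is the Euclidean ball and $d\ge2$, this operator is not of weak type $(1,1)$ (Sj\"ogren \cite{Sjogren}), but it is bounded on $L^p$ for $p>1$ (Forzani, Scotto, Sj\"ogren and Urbina \cite{FSSU}). Sharper estimates and other radial measures are treated in \cite{SS}.

A basic non-radial example is the Laguerre-type measure
\[
 d\mu_\alpha(x)=e^{-|x|_1}\prod_{j=1}^d|x_j|^{\alpha_j}\,dx,\qquad \alpha\in(-1,\infty)^d,
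\]
where $|\cdot|_q$ denotes the $\ell^q$ norm. For $\alpha=0$, Nowak, Sasso, Sj\"ogren and Stempak \cite{NSSS} obtained $L^p$ bounds, $p>1$, for cubes and diamonds, and for Euclidean balls when $d\le4$. Bui and Ly \cite[Theorem~1.1]{BL} extended these bounds to all $d$, all $\alpha$ and each $\ell^q$ ball, with a constant depending on $q$. They also showed that weak type $(1,1)$ fails in all these cases if $d\ge2$. Both papers use the explicit form of the norm.

We ask which properties of the norm and of the measure are really needed. A norm is \emph{unconditional} if it is invariant under changes of sign of the coordinates, and \emph{symmetric} if it is also invariant under their permutations. Let $\mathcal S$ be the family of all open balls, with any center and radius, of all symmetric norms on $\R^d$. Our first result shows that symmetry is enough, even if the norm varies from ball to ball.

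\begin{theorem}\label{thm:sym}
Let $d\ge1$, $\alpha\in(-1,\infty)^d$ and $1<p<\infty$. Then
\[
 \norm{M_{\mu_\alpha,\mathcal S}f}_{L^p(d\mu_\alpha)}\le C(d,p,\alpha)\norm f_{L^p(d\mu_\alpha)}.
\]
\end{theorem}

One would like to have the estimate for each norm, with no symmetry assumption. The next theorem decides exactly when this is possible.

\begin{theorem}\label{thm:all}
For $d\ge1$ and $\alpha\in(-1,\infty)^d$, the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $M_{\mu_\alpha,K}$ is bounded on $L^p(d\mu_\alpha)$ for every convex body $K$ and every $1<p<\infty$.
\item For the unit ball $K$ of each unconditional norm, $M_{\mu_\alpha,K}$ is of restricted weak type $(p,p)$ for some $p<\infty$.
\item Either $d\le2$, or $d=3$ and $\alpha_i+\alpha_j>-1$ for all $i\ne j$.
\end{enumerate}
\end{theorem}

For $d\ge4$, the counterexamples can be taken arbitrarily close to any $\ell^q$ ball; see Proposition~\ref{prop:four}. We do not characterize the individual bodies for which the estimate holds when (c) fails.

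Our last result allows other measures. Let $\mathcal O$ be the family of \emph{Orlicz balls}, by which we mean all convex bodies of the form
\[
 \{x:\phi_1(x_1)+\dots+\phi_d(x_d)<1\},\qquad \phi_j\colon\R\to\R\ \text{convex}.
\]

\begin{theorem}\label{thm:orlicz}
Let $\alpha\in(-1,\infty)^d$, and let $V_1,\dots,V_d\colon\R\to\R$ be convex. Assume that $V_j$ attains its minimum at $0$ whenever $\alpha_j\ne0$, and let $d\mu=\prod_j|x_j|^{\alpha_j}e^{-V_j(x_j)}\,dx$. Then, for $1<p<\infty$,
\[
 \norm{M_{\mu,\mathcal O}f}_{L^p(d\mu)}\le C(d,p,\alpha)\norm f_{L^p(d\mu)},
\]
with a constant independent of $V_1,\dots,V_d$.
\end{theorem}

The family $\mathcal O$ contains all $\ell^q$ balls with $q<\infty$, and cubes are increasing unions of such balls. So Theorem~\ref{thm:orlicz} contains both \cite[Theorem~1.1]{BL} and the Gaussian theorem of \cite{FSSU}.

Two ideas are taken from \cite{NSSS,BL}. The decay of the density absorbs polynomial losses in the height above the lowest point of a ball, and the part of a ball below a given height is compared with a parallelepiped. Those papers make the comparison by computing sections. We make it by majorization for Theorem~\ref{thm:sym}, and by symmetrizing about the centroid for Theorem~\ref{thm:orlicz}. For general bodies in dimension $d\le3$, we show that the relevant sets form essentially nested families. For $d\ge4$, they can reproduce the Besicovitch construction.

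Section~\ref{sec:prelim} contains the reductions and a maximal estimate for sets that we call plates. The positive results are proved in Section~\ref{sec:strong}, and the counterexamples are built in Section~\ref{sec:fail}.

\section{Preliminaries and reductions}\label{sec:prelim}

\subsection{Notation}
Let $u_\pm=\max(\pm u,0)$, $\Sigma(x)=\sum_jx_j$, $\mathbf e=e_1+\dots+e_d$, $\R^d_+=(0,\infty)^d$ and $T(x)=(|x_1|,\dots,|x_d|)$. Implicit constants may depend on $d,p,\alpha$ and, from Section~\ref{sec:low} on, on $K$. Put $d\omega=\prod_j|x_j|^{\alpha_j}dx$. For a convex body $G$, let $I_j(G)$ be its projection on the $j$-th axis, and set
\[
 \ell_j(G)=|I_j(G)|,\qquad s_j(G)=\sup_{x\in G}|x_j|,\qquad X_G(x)=\min_j\frac{|x_j|}{s_j(G)},
\]
\[
 W(G)=|G|\prod_js_j(G)^{\alpha_j},\qquad \av gG=\frac1{W(G)}\int_Gg\,d\omega .
\]
We omit the argument $G$ when it is clear. Direct integration gives
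\begin{equation}\label{eq:power}
 \int_{I_j}|u|^{\alpha_j}\,du\lesssim\ell_js_j^{\alpha_j}.
\end{equation}

We use two classical facts. First, if $z$ is the centroid of $G$, then
\begin{equation}\label{eq:centroid}
 z-G\subset d(G-z),\qquad\text{and hence}\qquad G-G\subset(d+1)(G-z);
\end{equation}
see \cite[Section~2.3]{Schneider}. Second, for a product of locally finite measures on $\R$, the \emph{strong maximal operator}, taken over axis-parallel boxes, is bounded on $L^p$ for $p>1$, with a constant depending only on $d$ and $p$. This follows by iterating the one-dimensional maximal theorem.

\subsection{Reduction to sublevel sets}

\begin{lemma}\label{lem:mass}
Let $G$ be a convex body and $\kappa=d+\sum_j(\alpha_j)_+$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $|\{x\in G:X_G(x)<\varepsilon\}|\le4d^2\varepsilon|G|$ for all $\varepsilon>0$.
\item The set $G^0=\{x\in G:X_G(x)\ge1/(8d^2)\}$ satisfies $\omega(G^0)\simeq W(G)$.
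\item If $a\in\overline G$, $\lambda\ge1$, and $G'$ is a convex body with $G\subset G'\subset a+\lambda(G-a)$, then $s_j(G)\le s_j(G')\le2\lambda s_j(G)$ and $W(G')\lesssim\lambda^\kappa W(G)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every section $G\cap\{x_j=u\}$ has measure at most $d|G|/\ell_j$, because $\overline G$ contains two cones over it with total height $\ell_j$. We may assume $\varepsilon\le1/2$. If $G$ meets $\{|x_j|<\varepsilon s_j\}$, then $\ell_j\ge s_j/2$, so the intersection has volume at most $4d\varepsilon|G|$. Summing in $j$ gives (i). In particular $|G^0|\ge|G|/2$, which gives (ii). Part (iii) follows from $|a_j+\lambda(x_j-a_j)|\le(2\lambda-1)s_j(G)$ for $x\in G$.
\end{proof}

Let $V\colon\R^d\to\R$ be convex and $d\mu=e^{-V}d\omega$. For a convex body $E$, write
\begin{equation}\label{eq:En}
 b=\min_{\overline E}V,\qquad E_n=\{x\in E:V(x)<b+n\},\quad n=1,2,\dots.
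\end{equation}
The splitting of the exponent in the next proof comes from \cite[Section~4]{NSSS}.

\begin{lemma}\label{lem:reduce}
Let $1<p<\infty$, $c_p=\min(1/p,1/p')$ and $g=|f|e^{-V/p}$, so that $\norm g_{L^p(d\omega)}=\norm f_{L^p(d\mu)}$. For every convex body $E$ and every $x\in E$,
\[
 \frac{e^{-V(x)/p}}{\mu(E)}\int_E|f|\,d\mu\lesssim\sum_{n\ge1}n^\kappa e^{-c_pn}\one_{E_n}(x)\av g{E_n}.
\]
\end{lemma}
\begin{proof}
Choose $a\in\overline E$ with $V(a)=b$. By convexity,
\begin{equation}\label{eq:dilate}
 E_n\subset a+n(E_1-a).
\end{equation}
Lemma~\ref{lem:mass} now gives $e^b\mu(E)\gtrsim W(E_1)\gtrsim n^{-\kappa}W(E_n)$ for every $n$. The left-hand side of the asserted inequality equals
\[
 \frac1{e^b\mu(E)}\int_Ee^{-(V(x)-b)/p-(V(y)-b)/p'}g(y)\,d\omega(y).
\]
If $n$ is the least index with $x,y\in E_n$, the exponential is at most $e^{-c_p(n-1)}$. Splitting the integral according to this index proves the lemma.
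\end{proof}

\subsection{A maximal estimate for plates}
Let $\theta\in\R^d$ and $A\ge1$. For a convex body $G$, put $L=\max_j|\theta_j|\ell_j$. We call $G$ a \emph{$(\theta,A)$-plate} if there is $\delta>0$ such that
\begin{enumerate}[label=(P\arabic*)]
\item $|\theta\cdot(x-x')|\le\delta$ for all $x,x'\in G$;
\item $\theta_jx_j\ge-\delta$ for all $x\in G$ and all $j$ with $\alpha_j\ne0$;
\item $A|G|\ge\dfrac{\delta}{\delta+L}\,\ell_1\cdots\ell_d$.
\end{enumerate}
Let $N_{\theta,A}g(x)$ be the supremum of $\av{|g|}G$ over the $(\theta,A)$-plates containing $x$.

\begin{proposition}\label{prop:plates}
For $1<p<\infty$, we have $\norm{N_{\theta,A}g}_{L^p(d\omega)}\lesssim A^2\norm g_{L^p(d\omega)}$, uniformly in $\theta$.
\end{proposition}
\begin{proof}
Let $g\ge0$, and let $S_0$ be the strong maximal operator for $\omega$. If $\theta_j\ne0$, then $d\omega_j=|x_j|^{-\alpha_j}d\omega$ is a product measure in the coordinates $((x_i)_{i\ne j},\theta\cdot x)$. Let $S_j$ be its strong maximal operator in these coordinates, and define
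\[
 \mathcal T_jg=|x_j|^{-\alpha_j/p}S_j\bigl(|x_j|^{\alpha_j/p}g\bigr).
\]
These operators are bounded on $L^p(d\omega)$, uniformly in $\theta$. It suffices to show that, for every plate $G$ and every $x\in G$,
\begin{equation}\label{eq:plate-pointwise}
 \av gG\lesssim A\,S_0g(x)+A^2\sum_{j,k}\mathcal T_j\mathcal T_kg(x).
\end{equation}
If $L\le12d\delta$, then $\omega(\prod_jI_j)\lesssim AW(G)$ by (P3) and \eqref{eq:power}, and the first term is enough.

Assume $L>12d\delta$, and let $\mathcal J=\{j:|\theta_j|\ell_j\ge L/(4d)\}$. Put $G_j=G$ if $\alpha_j=0$, and $G_j=\{x\in G:|x_j|\ge s_j/(8d^2)\}$ otherwise. We claim that
\begin{equation}\label{eq:cover}
 G=\bigcup_{j\in\mathcal J}G_j.
\end{equation}
Given $x\in G$, choose $x'\in G$ so that one of the numbers $u_i=\theta_i(x_i-x_i')$ has modulus at least $L/3$. Since $|\sum_iu_i|\le\delta$, some $u_j$ is at least $(L/3-\delta)/d\ge L/(4d)$. Then $j\in\mathcal J$. If $\alpha_j\ne0$, (P2) gives
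\[
 \theta_jx_j\ge u_j-\delta\ge\frac L{6d}\ge\frac{|\theta_j|\ell_j}{6d}.
\]
Hence $s_j\le|x_j|+\ell_j\le7d|x_j|$, which proves \eqref{eq:cover}.

For $j\in\mathcal J$, let $\Pi_j$ be the smallest open box containing $G$ in the coordinates used for $S_j$. By (P1), (P3) and \eqref{eq:power},
\[
 s_j^{\alpha_j}\omega_j(\Pi_j)\lesssim\frac\delta{|\theta_j|\ell_j}\prod_{i=1}^d\ell_is_i^{\alpha_i}\lesssim AW(G).
\]
Since $|x_j|^{\alpha_j}\simeq s_j^{\alpha_j}$ on $G_j$, every $h\ge0$ satisfies $\mathcal T_jh\gtrsim A^{-1}\av{h\one_{G_j}}G$ on $G_j$. We apply this twice, using $G^0\subset G_j\cap G_k$ and Lemma~\ref{lem:mass}(ii). For $j,k\in\mathcal J$ and $x\in G_j$, we obtain
\[
 \mathcal T_j\mathcal T_kg(x)\gtrsim A^{-1}\av{\one_{G^0}\mathcal T_kg}G\gtrsim A^{-2}\av{g\one_{G_k}}G .
\]
Summing over $k$ and using \eqref{eq:cover} gives \eqref{eq:plate-pointwise}.
\end{proof}

\section{\texorpdfstring{Proofs of the strong-type $L^p$ estimates}{Proofs of the strong-type Lp estimates}}\label{sec:strong}

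In dimension one, all the estimates follow from the one-dimensional maximal theorem. So let $d\ge2$.

\subsection{Symmetric norms}
The point $a$ in the following proof appears for $\ell^q$ balls in \cite[Lemma~3.1]{BL}. That one point serves all symmetric norms is an instance of the theory of least majorized elements; see \cite{Tamir}. We prove what we need directly.

\begin{lemma}\label{lem:sym}
Let $\norm\cdot$ be a symmetric norm, $m\in[0,\infty)^d$ and $t>0$. If
\[
 G=\{x\in\R^d_+:\norm{m-x}<1,\ \Sigma(x)<t\}
\]
is nonempty, then it is an $(\mathbf e,A)$-plate, with $A$ depending only on $d$.
\end{lemma}
\begin{proof}
Let $\delta$ be the length of the interval $\Sigma(G)$. Then (P1) and (P2) hold, and we must prove (P3).

Give each point the extra coordinate $x_0=t-\Sigma(x)$, and put $e_0=0$ and $\ell_0=\delta$. Then $\overline G$ consists of the points with $x_0,\dots,x_d\ge0$ and $\norm{m-x}\le1$. For distinct $i,j\in\{0,\dots,d\}$, adding $s(e_i-e_j)$ raises $x_i$ by $s$, lowers $x_j$ by $s$, and fixes the other coordinates. Let $\tau\ge0$ be the least number for which $a=((m_j-\tau)_+)_{j=1}^d$ satisfies $\Sigma(a)\le t$. Then $\tau a_0=0$. For $j\ge1$ we have $m_j-a_j\le\tau$, with equality if $a_j>0$.

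\emph{Step 1.} Let $x\in\overline G$ and $0<s\le\min(x_i-a_i,\,a_j-x_j)$. We claim that $x'=x-s(e_i-e_j)$ lies in $\overline G$. Its coordinates are nonnegative, so it suffices to show that $u=m-x$ and $u'=m-x'$ satisfy $\norm{u'}\le\norm u$. Note that $a_j>0$.

If $i,j\ge1$, then $u_i\le u_i'\le\tau\le u_j'\le u_j$ and $u_i+u_j=u_i'+u_j'$. So $u'$ is a convex combination of $u$ and the vector obtained by swapping $u_i$ and $u_j$. If $i=0$, only $u_j$ changes, and $0\le u_j'\le u_j$. If $j=0$, then $\tau=0$, only $u_i$ changes, and $u_i\le u_i'\le0$. The claim follows in each case.

Now let $x\in\overline G$, and suppose that each of the $d+1$ coordinates of a point $x^*$ lies between those of $a$ and $x$. We can pass from $x$ to $x^*$ by moves of the above kind, each making one more coordinate agree with $x^*$. Hence $x^*\in\overline G$. In particular, $a\in\overline G$.

\emph{Step 2.} Fix $i_0\in\{0,\dots,d\}$ with $a_{i_0}$ maximal. We claim that
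\begin{equation}\label{eq:chords}
 \frac{\ell_k}{4d}(e_k-e_{i_0})\in\overline G-\overline G,\qquad 0\le k\le d.
\end{equation}
Choose $x\in\overline G$ with $|x_k-a_k|\ge\ell_k/2$, and put $s=\ell_k/(2d)$. The $d+1$ differences $x_l-a_l$ sum to zero. So one of them has modulus at least $s$ and sign opposite to that of $x_k-a_k$. By Step~1, there are $i\ne j$ with $k\in\{i,j\}$ and $x^*=a+s(e_i-e_j)\in\overline G$. Put
\[
 y=a+\tfrac s2(e_i-e_j)\in\overline G,\qquad y'=a+\tfrac s2(e_i-e_{i_0}).
\]

We check that $y'\in\overline G$, which is clear if $i=i_0$. Otherwise, the coordinates of $y'$ are nonnegative because $a_{i_0}\ge a_j\ge s$. If $\tau>0$, then $j,i_0\ge1$ and $m_j-a_j=m_{i_0}-a_{i_0}=\tau$, so $m-y'$ is a permutation of $m-y$. If $\tau=0$, then $a=m$ and
\[
 \norm{m-y'}\le s\norm{e_1}\le s\norm{e_i-e_j}=\norm{m-x^*}\le1.
\]
Thus $y'\in\overline G$. One of $y'-a$ and $y'-y$ is the vector in \eqref{eq:chords}.

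The $d$ vectors $e_k-e_{i_0}$, $k\ne i_0$, have determinant $\pm1$. By \eqref{eq:centroid} and \eqref{eq:chords},
\[
 |G|\gtrsim_d|G-G|\gtrsim_d\frac{\delta}{\ell_{i_0}}\,\ell_1\cdots\ell_d .
\]
Since $\ell_{i_0}\le\delta+L$, this is (P3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
We fold onto $\R^d_+$ as in \cite[Lemma~2.1]{BL}. Every $B\in\mathcal S$ has the form $c+K$, where $K$ is the unit ball of a symmetric norm. Put $E=(T(c)+K)\cap\R^d_+$. A coordinate reflection of $E$ lies in $B$. Also $T(B)\cap\R^d_+\subset E$, since $\bigl||x_j|-|c_j|\bigr|\le|x_j-c_j|$. Thus, if $F$ is the sum of the $2^d$ coordinate reflections of $|f|$,
\[
 \frac1{\mu_\alpha(B)}\int_B|f|\,d\mu_\alpha\le\frac1{\mu_\alpha(E)}\int_EF\,d\mu_\alpha .
\]
Hence $M_{\mu_\alpha,\mathcal S}f\le(M^+F)\circ T$ almost everywhere, where $M^+$ is the maximal operator over all such sets $E$.

Take $V(x)=|x|_1$ in \eqref{eq:En}. By Lemma~\ref{lem:sym}, every $E_n$ is an $(\mathbf e,A)$-plate. Lemma~\ref{lem:reduce} gives $e^{-V/p}M^+F\lesssim N_{\mathbf e,A}(Fe^{-V/p})$, and Proposition~\ref{prop:plates} finishes the proof.
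\end{proof}

\subsection{Orlicz balls and product measures}
Let $V(x)=\sum_jV_j(x_j)$, with $V_j$ as in Theorem~\ref{thm:orlicz}. The next proof works with $G\cap(2z-G)$, the Macbeath region of $G$ at its centroid.

\begin{lemma}\label{lem:orlicz}
Let $E\in\mathcal O$, and suppose that $G=\{x\in E:V(x)<t\}$ is nonempty, with centroid $z$. Let $\theta_j$ be the right derivative of $V_j$ at $z_j$, and let $h=t-V(z)$. Then $G$ is a $(\theta,A)$-plate, with $A$ depending only on $d$, and
\begin{equation}\label{eq:affine}
 0\le V_j(u)-V_j(z_j)-\theta_j(u-z_j)\le(d+1)h,\qquad u\in I_j(G).
\end{equation}
\end{lemma}
\begin{proof}
Write $E=\{\Phi<1\}$ with $\Phi(x)=\sum_j\phi_j(x_j)$. Let $h'=1-\Phi(z)>0$, and let $\eta_j$ be the right derivative of $\phi_j$ at $z_j$. The functions
\[
 v_j(u)=V_j(z_j+u)-V_j(z_j)-\theta_ju,\qquad w_j(u)=\phi_j(z_j+u)-\phi_j(z_j)-\eta_ju
\]
are convex, nonnegative and vanish at $0$. For $x\in G$ and $y=(x-z)/d$, \eqref{eq:centroid} gives $z\pm y\in G$. That is,
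\begin{equation}\label{eq:pm}
 \sum_jv_j(\pm y_j)\pm\theta\cdot y<h,\qquad \sum_jw_j(\pm y_j)\pm\eta\cdot y<h'.
\end{equation}
In particular $|\theta\cdot(x-z)|<dh$, so (P1) holds with $\delta=2dh$. Also,
\[
 \sum_jv_j(x_j-z_j)=V(x)-V(z)-\theta\cdot(x-z)<(d+1)h,
\]
which gives \eqref{eq:affine}. If $\alpha_j\ne0$, then $V_j\ge V_j(0)$, and (P2) follows from
\[
 \theta_jx_j=V_j(x_j)-V_j(0)+v_j(-z_j)-v_j(x_j-z_j)\ge-(d+1)h .
\]

By \eqref{eq:pm}, we have $v_j(\pm y_j)<2h$ and $w_j(\pm y_j)<2h'$. Moreover, the supremum of $|y_j|$ over $x\in G$ is at least $\ell_j/(2d)$. Convexity therefore gives
\[
 v_j(u)\le\frac h{2d},\qquad w_j(u)\le\frac{h'}{2d}\qquad\text{for }|u|\le\frac{\ell_j}{8d^2}.
\]
Let $R=\{y:|y_j|\le\ell_j/(8d^2)\text{ for all }j\}$ and $Q=\{y\in R:|\theta\cdot y|<h/2\}$. If $y\in Q$ and $\eta\cdot y\le0$, then $V(z+y)<t$ and $\Phi(z+y)<1$. Since $Q=-Q$, we get $|G|\ge|Q|/2$.

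Finally, $|\theta\cdot y|\le L$ on $R$. If $\theta\ne0$, Brunn's theorem shows that the measure of the section $R\cap\{\theta\cdot y=u\}$ is a nonincreasing function of $|u|$. Hence $|Q|\ge h(h+2L)^{-1}|R|$, which also holds if $\theta=0$. This proves (P3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orlicz}]
By monotone convergence, it suffices to treat the sets $E\subset(-R,R)^d$, with a bound independent of $R$. For $I=[u,v]$, put
\[
 \Delta_j(I)=V_j(u)+V_j(v)-2V_j\Bigl(\frac{u+v}2\Bigr)=\int_I\operatorname{dist}(w,\partial I)\,V_j''(dw).
\]
This quantity is continuous in $u,v$, increasing in $I$, and superadditive over nonoverlapping subintervals. Moving outwards from $0$, divide $[-R,R]$ into finitely many intervals with $\Delta_j\le1$, with equality except possibly for the two outermost ones.

Let $\widetilde V_j$ be obtained by replacing $V_j$ by its chord on each of these intervals. Then $\widetilde V_j$ is convex and $\widetilde V_j(0)=V_j(0)$. On each interval, $\widetilde V_j-V_j$ is concave, nonnegative and at most $1/2$ at the midpoint. Thus $0\le\widetilde V_j-V_j\le1$. So $\widetilde V=\sum_j\widetilde V_j$ satisfies the hypotheses of the theorem, and we may replace $\mu$ by the comparable measure $e^{-\widetilde V}d\omega$. Let $\widetilde M$ be the resulting maximal operator.

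Take the intervals closed on the left and open on the right, and number them consecutively in each variable. Their products are cells $\Gamma_k$, indexed by a subset of $\mathbb Z^d$. On $\Gamma_k$, the vector of right derivatives of $\widetilde V$ is a constant $\theta^k$.

Define $E_n$ using $\widetilde V$, and suppose that its centroid lies in $\Gamma_k$. By Lemma~\ref{lem:orlicz}, $E_n$ is a $(\theta^k,A)$-plate. Since $h\le n$ in \eqref{eq:affine}, we also have
\[
 \Delta_j\bigl(\overline{I_j(E_n)}\bigr)\le2(d+1)n+2 .
\]
By superadditivity, $I_j(E_n)$ meets at most $C_dn$ of the intervals. So $E_n$ lies in the union $U_{k,n}$ of the cells $\Gamma_l$ with $|l-k|_\infty\le C_dn$. With $g=|f|e^{-\widetilde V/p}$, Lemma~\ref{lem:reduce} gives
\[
 e^{-\widetilde V/p}\widetilde Mf\lesssim\sum_{n\ge1}n^\kappa e^{-c_pn}\Bigl(\sum_k\bigl[N_{\theta^k,A}(g\one_{U_{k,n}})\bigr]^p\Bigr)^{1/p}.
\]
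Since $\sum_k\one_{U_{k,n}}\lesssim n^d$, Proposition~\ref{prop:plates} bounds the $L^p(d\omega)$ norm of the right-hand side by a constant times $\sum_nn^{\kappa+d/p}e^{-c_pn}\norm g_{L^p(d\omega)}$. The series converges, and the theorem follows.
\end{proof}

\subsection{\texorpdfstring{Arbitrary convex bodies, $d\le3$}{Arbitrary convex bodies, d at most 3}}\label{sec:low}
Assume condition (c) of Theorem~\ref{thm:all}. Then $d\in\{2,3\}$ and
\begin{equation}\label{eq:beta}
 \beta:=\max_i\sum_{j\ne i}(\alpha_j)_-<1.
\end{equation}
Fix a convex body $K$. Let $E=m+rK$, and use \eqref{eq:En} with $V(x)=|x|_1$. Choose $a\in\overline E$ with $|a|_1=b$.

We first discard small sets and low sets, as in \cite{NSSS,BL}. If $r\le1$, the box $\Pi=\prod_jI_j(E)$ has bounded diameter, and $\omega(\Pi)\lesssim W(E)\lesssim\omega(E)$. Hence $\mu_\alpha(\Pi)\lesssim\mu_\alpha(E)$, and these averages are controlled by the strong maximal operator for $\mu_\alpha$.

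If $r>1$, then $a+(c/r)(E-a)\subset E_1$ for a small $c=c(K)$. Therefore
\begin{equation}\label{eq:ball}
 E_1\text{ contains a Euclidean ball of radius }c_K>0.
\end{equation}
If also $b\le9$, then $\mu_\alpha(E)\gtrsim1$, so the average of $|f|$ over $E$ is at most $C\norm f_{L^p(d\mu_\alpha)}$. This suffices because $\mu_\alpha$ is finite.

Divide the remaining sets into $2^d$ classes according to the orthant of the centroid $z$ of $E_1$. After reflecting $K$, it suffices to treat the sets with
\[
 r>1,\qquad b>9,\qquad z\in[0,\infty)^d.
\]
We say that such a set has \emph{type} $k\in\{0,1,2,\dots\}^d$ if $2^{k_j}\le1+z_j<2^{k_j+1}$ for all $j$. We put
\[
 D=E_1-E_1,\qquad \norm y_k=\max\bigl\{|\Sigma(y)|,\ 2^{-k_1}|y_1|,\dots,2^{-k_d}|y_d|\bigr\}.
\]

\begin{lemma}\label{lem:type}
Let $E$ have type $k$, and let $c_0=1/30$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $z+y\in E_1$, then $\norm y_k\le6$.
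\item If $z+y\in E$ and $\norm y_k\le c_0$, then $z+y\in E_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the identity
\begin{equation}\label{eq:l1}
 |z+y|_1=|z|_1+\Sigma(y)+2\sum_j(z_j+y_j)_- .
\end{equation}

(i) Put $y'=y/d$. Then $z\pm y'\in E_1$ by \eqref{eq:centroid}. Since $|z|_1\ge b$, \eqref{eq:l1} gives first $|\Sigma(y')|<1$, and then $(z_j\pm y_j')_-<1$. So $|y_j'|<1+z_j$, and $\norm{y'}_k\le2$.

(ii) By \eqref{eq:centroid}, $z=(a+dz^*)/(d+1)$ for some $z^*\in\overline{E_1}$. Hence $|z|_1\le b+3/4$. Also $z_j+y_j\ge z_j-c_0(1+z_j)\ge-c_0$. So \eqref{eq:l1} gives $|z+y|_1\le b+3/4+7c_0<b+1$.
\end{proof}

The next lemma is where the restriction on the dimension is essential.

\begin{lemma}\label{lem:nested}
Let $E$ and $E'$ have the same type $k$. If $|D|\le|D'|$, then $D\subset CD'$, with $C$ depending only on $K$.
\end{lemma}
\begin{proof}
It suffices to prove that $D\subset CD'$ or $D'\subset CD$. Indeed, suppose that $D'\subset CD$ and $|D|\le|D'|$. By John's theorem, after a linear map we have $B\subset D'\subset\sqrt d\,B$, where $B$ is the Euclidean unit ball. For $y\in D$, the set $D$ contains the convex hull of $y$ and $C^{-1}B$. Thus $|y|_2\lesssim|D|\lesssim1$, and $D\subset C'D'$.

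This alternative is symmetric in $E$ and $E'$, so we may assume $r\le r'$. Write $E-z=r(K-\xi)$ and $E'-z'=r'(K-\xi')$, with $\xi,\xi'\in K$. Then $v=r(\xi'-\xi)$ satisfies
\begin{equation}\label{eq:v}
 v\in E-z,\qquad (E-z)-v=r(K-\xi')\subset E'-z'.
\end{equation}

Suppose first that $\norm v_k\le2$. For $y\in E_1-z$, the vector $y-v$ lies in $E'-z'$ and has norm at most $8$. By Lemma~\ref{lem:type}(ii), $(c_0/8)(y-v)\in E_1'-z'$. Hence $D\subset(8/c_0)D'$.

Now suppose that $\norm v_k>2$, and put $u=2v/\norm v_k$. By \eqref{eq:v}, $z+u\in E$ and $z'-u\in E'$. Lemma~\ref{lem:type}(ii) then gives $c_0u/2\in D\cap D'$. Choose $i$ with $k_i$ maximal. Since $|z|_1>9$, we have $k_i\ge2$, so $z_i,z_i'\ge3$. Also $\norm{e_i}_k=1$, and $c_Ke_i\in D\cap D'$ by \eqref{eq:ball}. We claim that
\begin{equation}\label{eq:transversal}
 \norm{u-\lambda e_i}_k>c_0\qquad\text{for all }\lambda\in\R.
\end{equation}
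If this fails for some $\lambda$, then $2-c_0\le|\lambda|\le2+c_0$. Suppose $\lambda<0$. Then
\[
 \Sigma(u)\le-2+2c_0,\qquad z_i+u_i\ge z_i-2-c_0-c_0(1+z_i)>0,
\]
and $(z_j+u_j)_-\le c_0$ for $j\ne i$. By \eqref{eq:l1}, $|z+u|_1\le b-1+6c_0<b$, which contradicts $z+u\in E$. If $\lambda>0$, the same argument applies to $z'-u\in E'$. This proves \eqref{eq:transversal}.

Let $H$ be the plane spanned by $e_i$ and $u$. By \eqref{eq:transversal}, $|\lambda|+|\lambda'|\lesssim\norm{\lambda e_i+\lambda'u}_k$, and so
\begin{equation}\label{eq:plane}
 \{y\in H:\norm y_k\le1\}\subset C(D\cap D').
\end{equation}
The quotient $\R^d/H$ has dimension at most one. The images of $D$ and $D'$ in it are convex and symmetric, so one contains the other. Say the image of $D$ is the smaller. Then each $y\in D$ has a partner $y'\in D'$ with $y-y'\in H$, and $\norm{y-y'}_k\le24$ by Lemma~\ref{lem:type}(i). Now \eqref{eq:plane} gives $D\subset(1+24C)D'$. The other case is the same.
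\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}, \textup{(c)$\Rightarrow$(a)}]
Let $d\nu=|x|_1\,d\omega$, and fix $0<\varepsilon<1-\beta$. We first show that every convex body $G$ satisfies
\begin{equation}\label{eq:nu}
 \nu(G)\simeq\int_GX_G^{-\varepsilon}\,d\nu\simeq W(G)\max_js_j(G).
\end{equation}
The lower bounds follow by integrating over $G^0$. For the upper bounds, put $X_j=|x_j|/s_j\le1$. By \eqref{eq:beta}, the density of $\nu$ on $G$, divided by $(\max_js_j)\prod_js_j^{\alpha_j}$, is at most
\[
 \sum_iX_i^{1+\alpha_i}\prod_{j\ne i}X_j^{\alpha_j}\le dX_G^{-\beta}.
\]
Since $\beta+\varepsilon<1$, Lemma~\ref{lem:mass}(i) gives $\int_GX_G^{-\beta-\varepsilon}dx\lesssim|G|$. This proves \eqref{eq:nu}.

Let $\mathcal M_{k,n}$ be the maximal operator for $\nu$ over the sets $P=z+nD$, where $E$ has type $k$. If two such sets meet and $|P|\le|P'|$, then $P\subset z'+C(P'-z')$ by Lemma~\ref{lem:nested}. The last set has $\nu$-measure $\lesssim\nu(P')$, by \eqref{eq:nu} and Lemma~\ref{lem:mass}(iii). Vitali's selection argument, in order of decreasing volume, shows that $\mathcal M_{k,n}$ is of weak type $(1,1)$ for $\nu$. So it is bounded on each $L^s(d\nu)$, $s>1$, uniformly in $k$ and $n$.

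To sum over the types, define, off the coordinate hyperplanes,
\[
 \rho_k(x)=\min_j\min\bigl(2^{-k_j}|x_j|,\ 2^{k_j}/|x_j|\bigr).
\]
Bounding the minimum over $j$ by the geometric mean, we see that $\sum_k\rho_k^\sigma\lesssim_\sigma1$ for every $\sigma>0$. By \eqref{eq:ball} and Lemma~\ref{lem:type}(i),
\begin{equation}\label{eq:sP}
 2^{k_j}\lesssim s_j(P)\lesssim n2^{k_j}\lesssim nb.
\end{equation}
Hence $\rho_k\gtrsim X_P/n$ on $P$, and \eqref{eq:nu} gives $\int_P\rho_k^{-\varepsilon}d\nu\lesssim n\,\nu(P)$.

Fix $1<p_0<p$, and let $h\ge0$. H\"older's inequality gives, for $x\in P$,
\begin{equation}\label{eq:Hn}
 \frac1{\nu(P)}\int_Ph\,d\nu\lesssim nH_n(x),\qquad
 H_n=\Bigl(\sum_k\bigl[\mathcal M_{k,n}\bigl(h^{p_0}\rho_k^{\varepsilon(p_0-1)}\bigr)\bigr]^{p/p_0}\Bigr)^{1/p}.
\end{equation}
The bound for $\mathcal M_{k,n}$ on $L^{p/p_0}(d\nu)$ and the summability of the powers of $\rho_k$ show that $\norm{H_n}_{L^p(d\nu)}\lesssim\norm h_{L^p(d\nu)}$.

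Finally, let $g$ be as in Lemma~\ref{lem:reduce}, and take $h=g|x|_1^{-1/p}$. Then $\norm h_{L^p(d\nu)}=\norm g_{L^p(d\omega)}$. By \eqref{eq:dilate} and \eqref{eq:centroid}, $E_n\subset P\subset z+4n(E_n-z)$. So \eqref{eq:nu}, \eqref{eq:sP} and Lemma~\ref{lem:mass}(iii) give $\nu(P)\lesssim n^{\kappa+1}bW(E_n)$. For $x,y\in E_n$ we have $|y|_1^{-1/p'}\le|x|_1^{1/p}/b$. Therefore, by \eqref{eq:Hn},
\[
 \av g{E_n}\le\frac{|x|_1^{1/p}}{bW(E_n)}\int_Ph\,d\nu\lesssim n^{\kappa+2}|x|_1^{1/p}H_n(x),\qquad x\in E_n.
\]
The right-hand side does not depend on $E$, and its $L^p(d\omega)$ norm is $\lesssim n^{\kappa+2}\norm g_{L^p(d\omega)}$. Lemma~\ref{lem:reduce} now yields (a).
\end{proof}

\section{Failure of restricted weak type}\label{sec:fail}

In both constructions, we find $c>0$ such that
\begin{equation}\label{eq:fail}
 \sup_{U:\ \mu_\alpha(U)>0}\frac{\mu_\alpha(\{M_{\mu_\alpha,K}\one_U>c\})}{\mu_\alpha(U)}=\infty .
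\end{equation}
This rules out restricted weak type $(p,p)$ for every $p<\infty$.

\subsection{\texorpdfstring{Dimensions $d\ge4$}{Dimensions at least 4}}
We use the Besicovitch construction in the form of \cite[Chapter~X, Theorem~1]{Stein}. For each $\varepsilon>0$, there are an integer $N$ and $2^N$ plane rectangles of size $1\times2^{-N}$ whose union has area less than $\varepsilon$, and which become pairwise disjoint when each is translated by two units along its long side.

\begin{proposition}\label{prop:four}
Let $d\ge4$ and $\eta>0$, and let $K_0$ be the unit ball of an unconditional norm. There is an unconditional norm whose unit ball $K$ satisfies $K_0\subset K\subset(1+\eta)K_0$ and, for each $\alpha\in(-1,\infty)^d$, satisfies \eqref{eq:fail} with some $c>0$.
\end{proposition}
\begin{proof}
Let $H=\{x:x_1+x_2+x_3=0,\ x_4=\dots=x_d=0\}$, and write $|\cdot|$ for area in this plane. Take the convex hull of each Besicovitch rectangle and its translate, and rescale. For each $n$, this gives a finite family $\mathcal P_n$ of closed rectangles in $\{\xi\in H:|\xi|_2<1/4\}$. Each $P\in\mathcal P_n$ contains rectangles $P',P''$ of area $|P|/3$, the $P''$ are pairwise disjoint, and
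\begin{equation}\label{eq:besicovitch}
 \Bigl|\bigcup_{P\in\mathcal P_n}P'\Bigr|\le\frac1n\sum_{P\in\mathcal P_n}|P''|.
\end{equation}
List the rectangles of all these families as $P_1,P_2,\dots$.

\emph{Step 1: the body.} Let $\theta=(1,1,1,\frac12,\dots,\frac12)$. Choose $w\in(1+\eta)K_0\cap\R^d_+$ with $\theta\cdot w>\sup_{x\in K_0}\theta\cdot x$. For a small $\varepsilon\in(0,1/8)$, put $t_k=\varepsilon/k$ and $\theta^k=\theta+2t_ke_4$. Let $F_k$ be the homothetic copy of $P_k$ with diameter $\varepsilon$ and center $w+t_ke_4-(t_k/2+t_k^2)e_1$. Since $\theta^k\perp H$,
\[
 \theta^k\cdot x=\theta^k\cdot w+t_k^2-(t_k-t_l)^2,\qquad x\in F_l.
\]
Let $K$ be the interior of the closed convex hull of $K_0$, the sets $F_l$, and all their coordinate reflections.

If $\varepsilon$ is small, then $K\subset(1+\eta)K_0$. Moreover, on $K_0$ and on the nontrivial reflections of the $F_l$, the quantity $\theta^k\cdot(x-w)$ is then at most a negative constant. Since $\inf_{l\ne k}|t_k-t_l|>0$, the maximum of $\theta^k\cdot x$ on $\overline K$ is attained exactly on $F_k$. The minimum is therefore attained exactly on $-F_k$, which is again a homothetic copy of $P_k$.

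Put $o=e_1+e_2+e_3$. By the above, there is a set $K_k$ of the form $m+rK$ such that
\begin{equation}\label{eq:face}
 \theta^k\cdot x\ge3\ \text{ on }\overline{K_k},\quad\text{with equality exactly on }o+P_k.
\end{equation}
For large $\lambda$, let $E^k=\lambda K_k$ and $\Lambda=\lambda^{2+\alpha_1+\alpha_2+\alpha_3}e^{-3\lambda}$. We use the coordinates
\[
 x=\lambda(o+\xi)+\zeta,\qquad \xi\in H,\quad\zeta\in H^\perp,\qquad dx=\lambda^2\,d\xi\,d\zeta .
\]
If $|\xi|_2\le1/2$ and $|\zeta|_2\le\lambda/4$, then $x_1,x_2,x_3\simeq\lambda$. So for measurable $X\subset\{|\xi|_2\le1/2\}$, the set $Z(X)=\{x:\xi\in X,\ |\zeta|_2<1\}$ satisfies $\mu_\alpha(Z(X))\simeq\Lambda|X|$. In the next two steps, $\lambda$ is large depending on $k$, but the implicit constants do not depend on $k$.

\emph{Step 2: an upper bound.} For $x\in E^k$, put $h=|x|_1-3\lambda$. By \eqref{eq:face}, and since $\frac12\le\theta^k_i\le\frac34$ for $i\ge4$,
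\[
 \sum_{i\ge4}|x_i|\le4h,\qquad -3h\le x_1+x_2+x_3-3\lambda\le h .
\]
Hence $|\zeta|_2\le7h$. The set $\{|x|_1\ge3\lambda+\sqrt\lambda\}$ has measure $O(\lambda^Ce^{-3\lambda-\sqrt\lambda})$, which is at most $\Lambda|P_k|$ for large $\lambda$.

On the rest of $E^k$, we have $\theta^k\cdot x/\lambda<3+\lambda^{-1/2}$. By \eqref{eq:face} and compactness, for large $\lambda$ this confines $\xi$ to a neighborhood of $P_k$ in $\{|\xi|_2\le1/2\}$ of area at most $2|P_k|$. Thus
\begin{equation}\label{eq:four-upper}
 \mu_\alpha(E^k)\lesssim\Lambda|P_k|\Bigl(1+\int_{H^\perp}e^{-|\zeta|_2/7}\prod_{i\ge4}|\zeta_i|^{\alpha_i}\,d\zeta\Bigr)\lesssim\Lambda|P_k|.
\end{equation}

\emph{Step 3: a lower bound.} Let $a$ be the center of $\lambda(o+P_k)$, and let $\tau=1/\operatorname{diam}E^k$. The set $\tau(E^k-a)$ lies in the Euclidean unit ball and contains a ball $B$ of radius $c_K$. By convexity, $E^k\supset\lambda(o+P_k^\tau)+B$, where $P_k^\tau$ is the concentric $(1-\tau)$-dilate of $P_k$.

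It follows that $E^k$ contains all points with $\xi\in P_k^\tau+y/\lambda$ and $\zeta\in B'$. Here $y$ is the $H$-component of the center of $B$, and $B'$ is a ball of radius $c_K$ inside the unit ball of $H^\perp$. For large $\lambda$, the rectangle $P_k^\tau+y/\lambda$ covers at least half of $P_k'$ and half of $P_k''$. Therefore
\begin{equation}\label{eq:four-lower}
 \mu_\alpha(E^k\cap Z(P_k'))\gtrsim\Lambda|P_k|,\qquad \mu_\alpha(E^k\cap Z(P_k''))\gtrsim\Lambda|P_k|.
\end{equation}

Now fix $n$, and take $\lambda$ large enough for all $P_k\in\mathcal P_n$. Let $U=Z(\bigcup_{P\in\mathcal P_n}P')$. By \eqref{eq:four-upper} and \eqref{eq:four-lower}, $M_{\mu_\alpha,K}\one_U>c$ on each of the corresponding sets $E^k$, with $c$ independent of $n$. The sets $Z(P'')$ are disjoint, so \eqref{eq:four-lower} and \eqref{eq:besicovitch} show that the union of these $E^k$ has measure $\gtrsim n\mu_\alpha(U)$. This proves \eqref{eq:fail}.
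\end{proof}

\subsection{Dimension three}
Here the obstruction comes from the weight. A long thin set pointing at a coordinate axis can carry comparable masses at its two ends.

\begin{proposition}\label{prop:three}
Let $d=3$ and $\alpha_1+\alpha_2\le-1$. Then \eqref{eq:fail} holds for the unit ball $K$ of some unconditional norm.
\end{proposition}
\begin{proof}
Put $\gamma=-\alpha_1-\alpha_2\in[1,2)$ and $N_k=\exp(e^{k^2})$ for $k\ge1$. Define
\[
 \psi(v)=\sup_{k\ge1}\frac1{N_k}\Bigl(-v-\frac1{N_k}\Bigr)_++\frac{(v-1)_+}4,\qquad
 F(x)=-\Sigma(x)+\frac{|x_1-x_2|}4+\psi(x_1).
\]
The function $F$ is convex, has slope at most $-1/2$ in each variable, and satisfies $F(2\mathbf e)<0$. Hence
\[
 K=\{y:F(2\mathbf e-T(y))<0\}
\]
is the unit ball of an unconditional norm. Also $F(2\mathbf e-T(y))\ge F(2\mathbf e+y)$, with equality if all $y_j\le0$.

Let $k\ge2$ and $N=N_k$, and let $h,\rho$ satisfy
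\begin{equation}\label{eq:param}
 h\ge1,\qquad hN_{k-1}\le\rho\le N .
\end{equation}
Put $u_0=hN$, $r=\rho N$ and $J=[u_0,u_0+r]$. For large $t$, set
\[
 w=(u_0,u_0,t-h-2u_0),\qquad E=w+2r\mathbf e+rK,\qquad\Lambda=t^{\alpha_3}e^{-t}.
\]
The threshold for $t$ depends on $k,h,\rho$, but the implicit constants below do not. Every $x\in E$ satisfies
\begin{equation}\label{eq:graph}
 \Sigma(x)>t+\varphi(x_1)+\frac{|x_1-x_2|}4,\qquad\text{where }\varphi(u)=-h+r\psi\Bigl(\frac{u-u_0}r\Bigr).
\end{equation}
Conversely, \eqref{eq:graph} implies $x\in E$ if $x_j\le w_j+2r$ for all $j$.

For $u\le u_0$, we have $\varphi(u)=-h+\sup_l(u_0-u-r/N_l)_+/N_l$. By \eqref{eq:param}, the term $l=k$ is at least $h-u/N-1$, and the terms $l<k$ vanish if $u\ge0$. Thus
\begin{equation}\label{eq:phi}
\begin{gathered}
 \varphi(u)\ge-\frac uN-1\quad(u\le u_0),\qquad \varphi(u)\le0\quad(0\le u\le u_0),\\
 \varphi(u)=-h+\tfrac14(u-u_0-r)_+\quad(u\ge u_0).
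\end{gathered}
\end{equation}

For a bounded interval $I\subset[1,\infty)$ and $s\ge0$, put $\sigma(I)=\int_Iu^{-\gamma}du$ and
\[
 Z(I,s)=\{x:x_1\in I,\ 0<x_2-x_1<1,\ t-s+1<\Sigma(x)<t-s+2\}.
\]
For large $t$, we have $x_3\simeq t$ on $Z(I,s)$ and on $E$. So
\begin{equation}\label{eq:Z}
 \mu_\alpha(Z(I,s))\simeq\Lambda e^s\sigma(I).
\end{equation}
Since $r\ge N_1u_0$, we have $w_3+2r\ge t+2$. The converse to \eqref{eq:graph}, together with \eqref{eq:phi}, then shows that
\begin{equation}\label{eq:Zin}
 Z([1,N],0)\cup Z(J,h)\subset E.
\end{equation}

To bound $\mu_\alpha(E)$ from above, use \eqref{eq:graph} and $|x|_1\ge\Sigma(x)+2(x_1)_-$. Integrate first in $x_3$ and then in $x_2$, noting that $\int|x_2|^{\alpha_2}e^{-|x_1-x_2|/4}dx_2\lesssim(1+|x_1|)^{\alpha_2}$. Since $\varphi\ge-2$ on $(-\infty,1]$, we obtain
\[
 \mu_\alpha(E)\lesssim\Lambda\Bigl(1+\int_1^\infty e^{-\varphi(u)}u^{-\gamma}\,du\Bigr).
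\]
By \eqref{eq:phi}, the integral over $[1,N]$ is $\lesssim\sigma([1,N])$, and that over $[u_0,\infty)$ is $\lesssim e^h\sigma(J)$. The integral over $[N,u_0]$ is at most
\[
 eN^{1-\gamma}\int_1^he^vv^{-\gamma}\,dv\lesssim e^hNu_0^{-\gamma}\lesssim e^h\sigma(J).
\]
Consequently,
\begin{equation}\label{eq:three-upper}
 \mu_\alpha(E)\lesssim\Lambda\bigl(\sigma([1,N])+e^h\sigma(J)\bigr).
\end{equation}

Given $n\ge2$, we now choose $n$ triples $(k,h,\rho)$, and then one large $t$ for all of them.

\emph{The case $\gamma=1$.} Take $k=n$, $h=1,\dots,n$ and $\rho=hN^{e^{-h}}$. Then \eqref{eq:param} holds, since $N^{e^{-h}}\ge\exp(e^{k^2-k})\ge N_{k-1}$ and $kN^{1/e}\le N$. Moreover,
\[
 e^h\sigma(J)=e^h\log\bigl(1+N^{e^{-h}}\bigr)\simeq\log N=\sigma([1,N]).
\]
The $n$ sets $Z(J,h)$ are disjoint, because $\Sigma$ has disjoint ranges on them. Put $U=Z([1,N],0)$.

\emph{The case $\gamma>1$.} Take $n$ distinct large values of $k$. For each, let $\rho=N_k$, and let $h\ge1$ solve $e^h=(hN_k)^{\gamma-1}$. Then $h\simeq\log N_k$, so \eqref{eq:param} holds. Moreover,
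\[
 e^h\sigma(J)\simeq e^hu_0^{1-\gamma}=1\simeq\sigma([1,N]).
\]
The $n$ sets $Z(J,h)$ are disjoint, because $J\subset[N_k,2N_k^2]$ and $2N_k^2<N_{k+1}$. Put $U=Z([1,2],0)$.

In both cases, \eqref{eq:Z}--\eqref{eq:three-upper} show that each of the $n$ sets $E$ contains $U$ and has measure $\lesssim\mu_\alpha(U)$, while their union has measure $\gtrsim n\mu_\alpha(U)$. This proves \eqref{eq:fail}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
The implication (c)$\Rightarrow$(a) was proved in Section~\ref{sec:low}, and (a)$\Rightarrow$(b) is immediate. If (c) fails, then either $d\ge4$, or $d=3$ and $\alpha_1+\alpha_2\le-1$ after a permutation of the coordinates. Propositions~\ref{prop:four} and~\ref{prop:three} show that (b) then fails.
\end{proof}

\end{document}
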